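# Hausdorff Lie theorems without quotients, and a counterexample to Hausdorff symplectic integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and López Garcia gave Hausdorff versions of Lie's first and second theorems for Lie groupoids. We prove both, at full strength, from one elementary lemma. The proofs use no classical Lie theorem, no quotient and no non-Hausdorff manifold. Their third main result asserts that a Poisson manifold with a Hausdorff integration has a Hausdorff symplectic integration. We show that this is false, by a regular four-dimensional example, and prove a corrected statement.

## 1. Results and previous work

Manifolds are second countable. The Lie algebroid of $G\rightrightarrows M$ is $A_G=\ker ds|_M$, and $R_g$ denotes right multiplication by $g$. A *Lie equivalence* is a morphism $G'\to G$ inducing an isomorphism of Lie algebroids. We use it to identify the two bases and the two algebroids.

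The first main theorem of del Hoyo and López Garcia [HL] is the following.

**Theorem A** (Hausdorff Lie 1, [HL, Thm. 4.2]). *Let $G$ be a Hausdorff Lie groupoid. There are a source-connected Hausdorff Lie groupoid $\hat G$ and a Lie equivalence $p:\hat G\to G$ with the following property. For every Lie equivalence $p':G'\to G$ with $G'$ Hausdorff, there is a unique morphism $\psi:\hat G\to G'$ with $p'\psi=p$.*

For the second, let $\varphi:A_G\to A_H$ be a Lie algebroid morphism with base map $f$. Its graph defines a foliation $F^\varphi$ of the manifold
$$Y=\{(g,h)\in G\times H: f(t(g))=t(h)\},$$
with tangent spaces
$$F^\varphi_{(g,h)}=\{(dR_g\,\alpha,\ dR_h\,\varphi(\alpha)):\alpha\in (A_G)_{t(g)}\}.$$

**Theorem B** (Hausdorff Lie 2, [HL, Thms. 6.3 and 6.5]). *Let $G$ and $H$ be Hausdorff. Suppose that either*

*(a) $F^\varphi$ has trivial holonomy, or*

*(b) $H$ has discrete isotropy groups.*

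*Then $\varphi$ integrates to a unique morphism $\hat G\to H$.*

### Previous proofs

The only earlier proofs I know are those of [HL].

Their proof of Theorem A starts from the source-simply connected integration $\tilde G$. This is a quotient of a monodromy groupoid [MM] and may be non-Hausdorff. The proof then uses the classification of integrations by discrete normal subgroupoids of $\tilde G$ [GL, Thm. 1.20], which rests on Godement's criterion for non-Hausdorff manifolds. Finally it finds a smallest closed such subgroupoid inside $\ker(\tilde G\to G)$ and divides by it.

Their proof of Theorem B(a) needs, in addition, an integration theory for non-wide subalgebroids. Their proof of B(b) needs the classical second Lie theorem [MX].

### What is new

We construct $\hat G$ directly, as a subset of the fibre product of all Hausdorff Lie equivalences over $G$. This removes all the ingredients just listed. What remains is the inverse function theorem, flows of vector fields, and uniqueness of lifts through a local diffeomorphism. The whole proof of Theorem A is in Section 2. The same lemma gives both cases of Theorem B in Section 3.

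The third main result of [HL], Theorem 7.6, says that if the cotangent algebroid of a Poisson manifold has a Hausdorff integration $G$, then $\hat G$ is a symplectic groupoid integrating that Poisson manifold. Their Corollary 7.7 deduces that a Hausdorff complete symplectic realization exists. **These two statements cannot be reproved, because they are false.**

**Theorem C.** *There is a connected four-dimensional Poisson manifold $(M,\Pi)$ of constant rank $2$ such that:*

1. *$T^*M$ is the Lie algebroid of a Hausdorff Lie groupoid;*
2. *$(M,\Pi)$ has no Hausdorff complete symplectic realization. In particular, no Hausdorff symplectic groupoid integrates it.*

We prove this in Section 4 and locate the error in [HL]. Section 5 shows that their conclusion does hold when the corank is at most $1$ on a dense set. By Theorem C, this bound is sharp.

### Sources of ideas

The fibre product imitates the classical intersection of Riemann domains in the Cartan–Thullen theory. The word "plot" comes from Souriau's diffeology. Integrating a morphism through its graph goes back to [MX]. The counterexample combines the familiar families of spheres of varying area (see [CF]) with the vanishing-cycle mechanism of [HL, Ex. 6.2].

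## 2. Proof of Theorem A

We use the following elementary facts.

- **Unique lifting.** Let $X'\to X$ be a local diffeomorphism with $X'$ Hausdorff. Two continuous lifts of a map from a connected space are equal if they agree at one point, since they agree on an open and closed set.
- A Lie equivalence is a local diffeomorphism. Indeed, it commutes with $s$ and, by right translation, is an isomorphism on each space $\ker d_gs$.
- The right-invariant vector field of a compactly supported section is complete. Indeed, its flow exists for a uniform time at the units, and hence everywhere by right translation.
- Multiplication in a Lie groupoid is a submersion. The components of the units in the source fibres form an open subgroupoid, the *source-connected part*.

Let $\Gamma\rightrightarrows M$ be a groupoid over a manifold, with no topology given on $\Gamma$. A *class of plots* is a class of maps from manifolds to $\Gamma$ that contains the unit map $M\to\Gamma$ and is closed under precomposition with smooth maps, pointwise inverses and pointwise products.

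**Lemma 1.** *Let $G\rightrightarrows M$ be a Hausdorff Lie groupoid and $\Gamma\rightrightarrows M$ a groupoid with a class of plots. Let $p:\Gamma\to G$ be a morphism over $\mathrm{id}_M$ that takes plots to smooth maps. Call a plot $\sigma:U\to\Gamma$ a* sheet *if $U\subset G$ is open and $p\sigma=\mathrm{id}_U$. Assume:*

*(E) Every unit of $\Gamma$ lies on a sheet.*

*(U) Two plots with the same connected domain and the same projection to $G$ are equal if they agree at one point.*

*Then $\Gamma$ has a subgroupoid $\hat\Gamma\rightrightarrows M$ that is a source-connected Hausdorff Lie groupoid, such that $p:\hat\Gamma\to G$ is a Lie equivalence. Every point of $\hat\Gamma$ lies on a sheet, and each such sheet inverts $p$ near that point.*

*Proof.* Let $\Gamma'$ be the union of the images of all sheets. Applying (U) on a small connected neighbourhood gives:

$(*)$ If $\gamma$ is a plot and $\gamma(\tau_0)$ lies on a sheet $\sigma$, then $\gamma=\sigma\circ p\circ\gamma$ near $\tau_0$.

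*Smooth structure.* By $(*)$, the set on which two sheets agree is open. So the sheets form an atlas on $\Gamma'$ whose transition maps are identities. The map $p:\Gamma'\to G$ is a local diffeomorphism, and by $(*)$ every plot with values in $\Gamma'$ is smooth.

*Hausdorff property.* Points with different projections are separated using $G$. Distinct points with the same projection lie on two sheets over a common connected open set, and these sheets are disjoint by (U).

*Groupoid structure.* By (E), $\Gamma'$ contains the units. If $\sigma$ is a sheet, so is $g\mapsto\sigma(g^{-1})^{-1}$. Given composable points $\sigma_1(g_1)$ and $\sigma_2(g_2)$, choose a local section $(m_1,m_2)$ of the multiplication of $G$ through $(g_1,g_2)$. Then
$$g\mapsto\sigma_1(m_1(g))\,\sigma_2(m_2(g))$$
is a sheet through their product. Thus $\Gamma'$ is a subgroupoid. Its source and target maps $sp$ and $tp$ are submersions. Its unit, inversion and multiplication maps are locally plots, hence smooth.

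Let $\hat\Gamma$ be the source-connected part of $\Gamma'$. It remains to check second countability. Every component of $\hat\Gamma$ contains a component of $M$, so there are countably many. Each is a connected Riemannian manifold, for a metric pulled back from $G$, and is therefore second countable. ∎

*Proof of Theorem A.* Choose representatives $p_i:G_i\to G$ of all isomorphism classes of Lie equivalences to $G$ with Hausdorff domain. They form a set, since manifolds have bounded cardinality. Let
$$\Gamma=\Big\{(g_i)\in\prod_iG_i:\ p_i(g_i)\text{ is independent of }i\Big\},$$
with its projection $p$ to $G$. Call a map to $\Gamma$ a plot if all its components are smooth. Condition (U) is unique lifting, applied to each $p_i$.

For (E), fix $x\in M$ and compactly supported sections $\alpha_1,\dots,\alpha_n$ of $A_G$ that form a basis at $x$. Define $E:\mathbb R^n\times M\to G$ by letting $E(\xi,y)$ be the time-one flow, from $1_y$, of the right-invariant vector field of $\sum_j\xi_j\alpha_j$. Define $E_i:\mathbb R^n\times M\to G_i$ in the same way, so that $p_iE_i=E$.

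The differential of $E$ at $(0,x)$ is invertible, so $E$ has a local inverse on a neighbourhood $U$ of $1_x$. As $U$ does not depend on $i$, the map $(E_i\circ E^{-1})_i:U\to\Gamma$ is a sheet through the unit at $x$.

Put $\hat G=\hat\Gamma$, as given by Lemma 1. The $i$-th projection $\hat G\to G_i$ is a morphism over $G$, and it is smooth because it is smooth on each sheet. Any two morphisms $\hat G\to G_i$ over $G$ agree on the units. By unique lifting they agree on every source fibre. ∎

## 3. Proof of Theorem B

Let
$$\Gamma=\{(g,h)\in Y: f(s(g))=s(h)\}.$$
This is a subgroupoid of $G\times H$ over the graph of $f$, which we identify with $M$. Let $\mathrm{pr}_1$ and $\mathrm{pr}_2$ be the projections to $G$ and $H$.

Call a path in $Y$ *horizontal* if it is tangent to $F^\varphi$. Sources are constant along horizontal paths, and right translates of horizontal paths are horizontal.

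Call $\gamma:T\to\Gamma$ a plot if $\gamma=c(\cdot,1)$ for a smooth map $c:T\times[0,1]\to Y$ such that every $c(\tau,\cdot)$ is horizontal and starts at a unit of $\Gamma$. This class contains the unit map and is closed under precomposition. The inverse of $\gamma$ is a plot, by the paths $r\mapsto c(\tau,1-r)\gamma(\tau)^{-1}$. For a product $\gamma\gamma'$, follow $c'(\tau,\cdot)$ and then $c(\tau,\cdot)\gamma'(\tau)$, reparametrized to be stationary near the junction.

We apply Lemma 1 to $\mathrm{pr}_1:\Gamma\to G$.

*Condition (E).* Take $\alpha_j$ and $E$ as in Section 2. Each $\alpha_j$ gives a horizontal vector field $(dR_g\alpha_j,\ dR_h\varphi(\alpha_j))$ on $Y$. Flowing from the units along linear combinations of these fields defines, near $(0,x)$, a plot $\tilde E$ with $\mathrm{pr}_1\tilde E=E$. So $\tilde E\circ E^{-1}$ is a sheet through the unit at $x$. The differential of its second component sends $\alpha_j(x)$ to $\varphi(\alpha_j(x))$.

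*Condition (U).* Let $\gamma,\gamma'$ be plots with the same projection. Then $\gamma^{-1}\gamma'$ is a plot of the form
$$c(\tau,1)=(1_{x(\tau)},h(\tau)),\qquad\text{where}\quad c(\tau,0)=(1_{x(\tau)},1_{f(x(\tau))}).$$
The plots agree exactly where $c(\tau,1)=c(\tau,0)$. This set is closed because $H$ is Hausdorff. We show that it contains a neighbourhood of each of its points $\tau_0$.

In case (a), note that $\mathrm{pr}_1:Y\to G$ is a submersion mapping $F^\varphi$ isomorphically onto $\ker ds$. So the preimage of the units is a transversal to $F^\varphi$. Each path $c(\tau,\cdot)$ has both ends on this transversal. For $\tau$ near $\tau_0$, the holonomy of the loop $c(\tau_0,\cdot)$ therefore sends $c(\tau,0)$ to $c(\tau,1)$. The holonomy is trivial, so these points are equal.

In case (b), the anchor of $A_H$ is injective. So the map $(s,t)$ on $H$ is an immersion, and hence locally injective. It takes the same value at $h(\tau)$ and $1_{f(x(\tau))}$. These two arrows agree at $\tau_0$, hence near $\tau_0$.

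Lemma 1 gives a Hausdorff Lie equivalence $\hat\Gamma\to G$. The morphism $\mathrm{pr}_2:\hat\Gamma\to H$ is smooth on each sheet, and it integrates $\varphi$ by the computation in (E). Composing it with the morphism $\hat G\to\hat\Gamma$ of Theorem A proves existence.

For uniqueness, let $\psi:\hat G\to H$ integrate $\varphi$. If $g(r)$ is a path in a source fibre of $\hat G$ starting at a unit, then $(p(g(r)),\psi(g(r)))$ is horizontal. By uniqueness for ordinary differential equations, it is determined by its first component and its initial point. Since $\hat G$ is source-connected, this determines $\psi$. ∎

## 4. Proof of Theorem C

Write $X_f=\{f,\cdot\}$. The cotangent algebroid has anchor $\Pi^\sharp(df)=X_f$ and bracket $[df,dg]=d\{f,g\}$.

A *symplectic realization* is a surjective Poisson submersion $\mu:(W,\Omega)\to M$ from a symplectic manifold. It is *complete* if $X_{f\circ\mu}$ is complete whenever $X_f$ is. We use this only for compactly supported $f$. The source map of a symplectic groupoid is a complete symplectic realization, up to the sign convention for the form [CF].

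### 4.1. The Poisson manifold

Choose a smooth function $b:\mathbb R\to[0,\infty)$ that is positive exactly on $\bigcup_{n\ge1}\big(\frac1{2n+1},\frac1{2n}\big)$. Put
$$Z=\operatorname{supp}b,\qquad a(u)=1+\int_0^ub.$$
Then $b$ vanishes to infinite order at $0$, and $a(\varepsilon)>a(0)$ for all $\varepsilon>0$. There are arbitrarily small $\varepsilon>0$ outside $Z$.

Use cylindrical coordinates $(z,\theta)$ on $S^2$, with poles $n_\pm$ at $z=\pm1$, and coordinates $(u,v)$ on $\mathbb R^2$. Let $M$ be the complement in $S^2\times\mathbb R^2$ of the closed set
$$\{(n_+,u,v):u\in Z,\ v\le u\}\ \cup\ \{(n_-,u,v):u\in Z,\ -v\le u\}.$$
Thus
$$(n_\pm,u,v)\in M\iff u\notin Z\ \text{ or }\ \pm v>u.\tag{1}$$

The standard Poisson structure $\partial_z\wedge\partial_\theta$ is smooth and nondegenerate on all of $S^2$. Give $M$ the Poisson structure
$$\Pi=a(u)^{-1}\,\partial_z\wedge\partial_\theta .$$
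Its symplectic foliation $\mathcal F$ consists of the fibres of $M\to\mathbb R^2$. Each leaf is a sphere with at most two points removed.

### 4.2. A Hausdorff integration

Choose a smooth $\chi:\mathbb R\to\mathbb R$ equal to $1$ on $[1,\infty)$ and to $-1$ on $(-\infty,-1]$. Put
$$k(u,v)=b(u)\,\chi(v/u)\ \text{ for }u>0,\qquad k(u,v)=0\ \text{ for }u\le0.$$
This function is smooth, because $b$ is flat at $0$ and each derivative of $\chi(v/u)$ grows at most polynomially in $1/u$. Away from the poles, define
$$V=\partial_u+\frac{k-bz}{a}\,\partial_z .$$

*$V$ extends smoothly to $M$.* By (1), we have $k=\pm b$ near any point $(n_\pm,u,v)$ of $M$. There
$$V=\partial_u-\frac ba\,(z\mp1)\,\partial_z.$$
The field $(z\mp1)\partial_z$ is smooth at $n_\pm$: it is half the Euler field in the smooth coordinates $\sqrt{1\mp z}\,(\cos\theta,\sin\theta)$.

*$V$ preserves $\Pi$.* It suffices to check this away from the poles. In the coordinates $(I,\theta,u,v)$ with $I=a(u)z$,
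$$\Pi=\partial_I\wedge\partial_\theta,\qquad V=\partial_u+k(u,v)\,\partial_I .$$
So $V$ commutes with $\partial_I$ and $\partial_\theta$. Clearly $\partial_v$ preserves $\Pi$ too.

Now consider the Hausdorff Lie groupoid
$$G=(M\times_{\mathbb R^2}M)\times\mathbb R^2\rightrightarrows M,$$
the product of the fibrewise pair groupoid and the additive group $\mathbb R^2$. Its algebroid is $T\mathcal F\oplus\mathbb R^2$, with bracket
$$[(X,w),(X',w')]=([X,X'],\ Xw'-X'w).$$
Define a bundle map
$$T^*M\to T\mathcal F\oplus\mathbb R^2,\qquad \xi\mapsto(\Pi^\sharp\xi,\ \xi(V),\ \xi(\partial_v)).$$
It is invertible, because $\ker\Pi^\sharp$ has the frame $du,dv$, which is dual to $V,\partial_v$. It preserves anchors. It preserves brackets of exact forms, because any Poisson vector field $D$ satisfies
$$D\{f,g\}=X_f(Dg)-X_g(Df).$$
By the Leibniz rule it preserves all brackets. So $G$ integrates $T^*M$, which proves part 1.

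### 4.3. No Hausdorff complete realization

Suppose that $\mu:(W,\Omega)\to M$ is a complete symplectic realization with $W$ Hausdorff. Put
$$h_\pm=a(u)(z\mp1).$$
On $M$ we have $X_{h_\pm}=\partial_\theta$ and $X_a=0$. All orbits of these fields are compact, so near each orbit the Hamiltonian agrees with a compactly supported function. Hence $h_\pm\circ\mu$ and $a\circ\mu$ have complete Hamiltonian flows on $W$.

Let $\Phi_\pm$ be the time-$2\pi$ map of $h_\pm\circ\mu$, and let $\Psi_t$ be the flow of $a\circ\mu$. Since $h_+=h_--2a$ and $\{h_-,a\}=0$,
$$\mu\circ\Phi_\pm=\mu,\qquad \Phi_+=\Psi_{-4\pi}\circ\Phi_- .\tag{2}$$

**Claim.** *If a leaf $L$ contains the pole $n_\pm$, then $\Phi_\pm$ fixes $\mu^{-1}(L)$ pointwise.*

The differential $dh_\pm$ vanishes at that pole, so $\Phi_\pm$ fixes the fibre over it. Since $\Phi_\pm$ preserves $\Omega$ and $\mu$, it commutes with the flow of $X_{f\circ\mu}$ for every compactly supported $f$. As $L$ is connected, a finite composition of such flows carries any point of $\mu^{-1}(L)$ into the fibre over the pole. This proves the claim.

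Fix a point $e$ on the equator. Since $\mu$ is a surjective submersion, there is a smooth map $j$ from a neighbourhood of $0\in\mathbb R^2$ to $W$ with $\mu(j(u,v))=(e,u,v)$. For small $\varepsilon>0$ outside $Z$, consider the triangle
$$\Delta=\{(u,v):0\le u\le\varepsilon,\ |v|\le2u\}.$$
By (1) and the claim, away from the origin:

- $\Phi_+j=j$ on the upper side $v=2u$ and on the right side $u=\varepsilon$;
- $\Phi_-j=j$ on the lower side $v=-2u$.

Because $W$ is Hausdorff, both identities also hold at the origin.

Choose a neighbourhood $O$ of $j(0)$ on which $\Omega=d\lambda$. The field $X=X_{a\circ\mu}$ vanishes wherever $b(u)=0$, in particular over $u=0$ and $u=\varepsilon$. So $j(0)$ is fixed by $\Phi_+$ and by every $\Psi_t$. Take $\varepsilon$ so small that $O$ contains $\Phi_+j(\Delta)$ and all $\Psi_tj(\Delta)$ with $-4\pi\le t\le0$.

By Stokes' theorem,
$$\int_{\partial\Delta}\big((\Phi_+j)^*\lambda-j^*\lambda\big)=\int_\Delta j^*(\Phi_+^*\Omega-\Omega)=0.$$
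The integrand on the left vanishes on the upper and right sides. Put $\gamma(u)=j(u,-2u)$ for $0\le u\le\varepsilon$. By (2), $\Phi_+\gamma=\Psi_{-4\pi}\gamma$. Therefore
$$\int_{\Psi_{-4\pi}\gamma}\lambda=\int_\gamma\lambda .\tag{3}$$

On the other hand, $X$ vanishes at both ends of $\gamma$, and $\iota_X\Omega=\pm d(a\circ\mu)$, with a sign fixed by convention. Cartan's formula gives
$$\frac d{dt}\int_{\Psi_t\gamma}\lambda=\int_{\Psi_t\gamma}\big(\iota_X\Omega+d(\lambda(X))\big)=\pm\big(a(\varepsilon)-a(0)\big).$$
This is a nonzero constant, contradicting (3). ∎

**The error in [HL].** The proof of [HL, Thm. 7.6] tries to verify hypothesis (a) of Theorem B for the groupoids $TG$ and $T^*G$. It asserts that the leaves of $F^\varphi$ are étale over $TG$, and uses the fibres of $Y\to TG$ as transversals. But the leaves are étale only over the *source fibres* of $TG$, so the fibres of $Y\to TG$ have too small a dimension to be transversals. The argument tests the lifts of a single loop and misses nearby loops in neighbouring source fibres.

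## 5. A corrected symplectic statement

Only in this section do we use the classical theory [MX, MM, CF], in the following form. If $T^*M$ is integrable, its source-simply connected integration $\Sigma$, possibly non-Hausdorff, carries a symplectic form $\omega$ inducing $\Pi$. This form is multiplicative, meaning $m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$, and its pullback to the units vanishes. Every source-connected integration $G$ receives a surjective Lie equivalence $q:\Sigma\to G$.

The kernel $K$ of $q$ is a submanifold on which $s=t$ is a local diffeomorphism to $M$. Write $\omega_K$ for the pullback of $\omega$ to $K$. Part 1 below is the standard descent criterion.

**Proposition D.** *Let $G$ be a source-connected integration of $T^*M$.*

1. *The form $\omega$ descends to $G$, making it a symplectic groupoid for $\Pi$, if and only if $\omega_K=0$.*
2. *This holds whenever $\Pi$ has corank at most $1$ on a dense subset of $M$.*

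*In particular, [HL, Thm. 7.6 and Cor. 7.7] hold under the hypothesis of part 2.*

*Proof.* (1) Suppose $\omega=q^*\omega_G$. Then $\omega_G$ pulls back to zero on the units. Since $q$ maps $K$ into the units, $\omega_K=0$.

Conversely, two local sections $\sigma,\sigma'$ of $q$ on a common domain satisfy $\sigma'=\kappa\cdot\sigma$ for a smooth map $\kappa$ to $K$. Multiplicativity gives
$$\sigma'^*\omega=\kappa^*\omega_K+\sigma^*\omega.$$
If $\omega_K=0$, the forms $\sigma^*\omega$ therefore glue to a form on $G$. It is symplectic, multiplicative and induces $\Pi$, because $q$ is a surjective Lie equivalence.

(2) Define $C(g,k)=gkg^{-1}\in K$ for $(g,k)\in\Sigma\times K$ with $s(g)=s(k)$. Applying multiplicativity to both sides of $gk=C(g,k)\,g$ gives
$$C^*\omega_K=\mathrm{pr}_2^*\omega_K.$$

Fix $k\in K$ over $x$. The differential of $C$ at $(1_x,k)$ is onto, since $k'\mapsto(1_{s(k')},k')$ is a section of $C$. So for every $\alpha\in(A_\Sigma)_x$, the vector $dC(\alpha,0)$ lies in the kernel of $\omega_K$. Its image under $ds$ is the anchor of $\alpha$. Hence this kernel has dimension at least $\operatorname{rank}\Pi_x$, and
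$$\operatorname{rank}(\omega_K)_k\le\operatorname{corank}\Pi_x .$$
The left side is even. Under our hypothesis, $\omega_K$ therefore vanishes on a dense subset of $K$, and so everywhere.

The last assertion follows by applying part 2 to $\hat G$. ∎

## References

[CF] M. Crainic and R. L. Fernandes, *Integrability of Poisson brackets*, J. Differential Geom. 66 (2004), 71–137.

[GL] M. Gualtieri and S. Li, *Symplectic groupoids of log symplectic manifolds*, Int. Math. Res. Not. (2014); arXiv:1206.3674.

[HL] M. del Hoyo and D. López Garcia, *On Hausdorff integrations of Lie algebroids*, Monatsh. Math. 194 (2021); arXiv:2003.14364.

[MM] I. Moerdijk and J. Mrčun, *Introduction to Foliations and Lie Groupoids*, Cambridge University Press, 2003.

[MX] K. C. H. Mackenzie and P. Xu, *Integration of Lie bialgebroids*, Topology 39 (2000), 445–467.

Statements and numbering for [GL] and [HL] refer to the arXiv versions.
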